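\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\U}{\mathfrak{U}_n}
\newcommand{\Snd}{\mathbb{S}^{\operatorname{aff}}_0(n,d)}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}

\title{Defining relations for affine $0$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

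\begin{document}

\begin{abstract}
Arkhipov and Mazin constructed a surjection from a $q=0$ version $\U$ of the affine quantum group of $\mathfrak{gl}_n$ onto the complex affine $0$-Schur algebra $\Snd$. We prove surjectivity over every commutative ring and determine the kernel for all $n$ and $d$. It is generated by explicit elements of the Cartan subalgebra, except when $d=1$, $n\ge 2$ and $2$ is not invertible. We also compute the stable limit of these algebras, which is a proper quotient of $\U$, and prove that the positive part of the Krob--Thibon $0$-quantum group embeds in $\U$.
\end{abstract}

\maketitle

\section*{Introduction}

A surjection from a quantum group onto a Schur algebra raises two questions. One is to find the extra relations that hold in the Schur algebra. The other is to decide how much of the quantum group can be recovered as the degree grows. We answer both for affine $0$-Schur algebras, and begin by recalling the related results.

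\subsection*{Finite Schur algebras.}
Beilinson, Lusztig and MacPherson \cite{BLM90} realized $q$-Schur algebras as quotients of the quantum group of $\mathfrak{gl}_n$ and recovered the quantum group by stabilization. For generic $q$, Doty and Giaquinto \cite{DG02} showed that the kernel is generated by explicit polynomials in the Cartan generators. At $q=0$ the quantum group was introduced by Krob and Thibon \cite{KT99}, and the Schur algebra was described by Jensen and Su \cite{JS15} through a multiplication of orbits modeled on Reineke's generic extensions \cite{R01}.

\subsection*{Affine Schur algebras.}
The $K$-theoretic surjection from the quantum loop algebra onto the affine $q$-Schur algebra is due to Ginzburg and Vasserot (see \cite{V98}). For generic $q$, presentations were given by Doty and Green \cite{DGr07} for $n>d$ and by Deng, Du and Fu \cite{DDF12} for $n=d$. See \cite{FL15} for the classical case.

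\subsection*{Affine Schur algebras at $q=0$.}
Arkhipov and Mazin \cite{AM22} defined an algebra $\U$ by Drinfeld style relations, and defined $\Snd$ as the equivariant $K$-theory of the variety of pairs of $n$-step flags in $\mathbb{C}^d$. Their main theorem is the existence of a surjection $\phi_d:\U\to\Snd$ with complex coefficients. Hsu \cite{H20} introduced a related idempotented algebra that acts on derived categories of partial flag varieties. In \cite{H25} he identified the positive part of $\U$ with the $K$-theoretic Hall algebra of type $A_{n-1}$. To our knowledge the kernel of $\phi_d$ has not been described.

\subsection*{The main objective: the kernel of $\phi_d$.}
We prove an analog of the Doty--Giaquinto theorem with no restriction on $n$, $d$ or the coefficient ring $\Bbbk$. The method is to reconstruct the Chern classes of the tautological bundles from the Cartan generators, to deduce how the other generators change weights, and then to reduce to a single weight by a Morita argument. From \cite{AM22} we use the construction of $\phi_d$, but not its surjectivity.

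\subsection*{Structure of the paper.}
Section \ref{sec:def} contains the definitions. In Subsection \ref{sub:rel} we write down three families of relations (R1)--(R3) in the commutative subalgebra $\U^0$ generated by the Cartan elements, and state the main result.

\smallskip
\noindent\textbf{Theorem A} (Theorem \ref{thm:main}). For all $n,d\ge1$ and every commutative ring $\Bbbk$ the map $\phi_d$ is surjective. If $d\ge2$ or $2\in\Bbbk^\times$, its kernel is generated by (R1)--(R3). In the remaining case one adds $2(n-1)$ explicit relations, and for $n\ge2$ no set of Cartan relations suffices.
\smallskip

In Section \ref{sec:quot} we study the quotient of $\U$ by these relations. In Section \ref{sec:ker} we prove Theorem A and determine how many relations are needed.

\smallskip
\noindent\textbf{Theorem B} (Corollary \ref{cor:sl} and Theorem \ref{thm:fin}). For $n\ge2$ the subalgebra generated by the elements $E_i(p)$ and $F_i(p)$ already surjects onto $\Snd$, with finitely generated kernel. The kernel of $\phi_d$ itself is never finitely generated. It is generated by the relations (R1) for one index together with finitely many further elements.
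\smallskip

Section \ref{sec:stable} concerns large $d$. In contrast with \cite{BLM90}, stabilization does not give back the whole algebra.

\smallskip
\noindent\textbf{Theorem C} (Theorem \ref{thm:stable} and Corollary \ref{cor:joint}). The elements of $\U$ that vanish on all weights with sufficiently large parts form an ideal with explicit generators in $\U^0$, and the quotient has a PBW basis. The intersection of the kernels of all $\phi_d$ is contained in this ideal and is not zero.
\smallskip

We do not give generators for this intersection. Finally, we confirm an expectation stated in \cite[Subsection 1.2]{AM22}.

\smallskip
\noindent\textbf{Theorem D} (Theorem \ref{thm:plactic}). The map $e_i\mapsto E_i(0)$ from the positive part of the Krob--Thibon $0$-quantum group to $\U$ is injective.

\section{Definitions and Preliminaries}\label{sec:def}

Throughout, $\Bbbk$ is a nonzero commutative ring and $n,d\ge1$.

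\subsection{The algebra $\U$.}

\begin{definition}
The unital $\Bbbk$-algebra $\U$ has generators $E_i(p)$, $F_i(p)$ and $H_k(p)$, where $0<i<n$, $1\le k\le n$ and $p\in\Z$. The relations are
\begin{align*}
E_i(p)E_i(p+1)&=0,\tag{E0}\\
E_i(p)E_i(q)&=-E_i(q-1)E_i(p+1),\tag{E1}\\
E_{i+1}(p)E_i(q)&=E_i(q)E_{i+1}(p)-E_i(q+1)E_{i+1}(p-1),\tag{E2}\\
[E_i(p),E_j(q)]&=0\quad\text{for }|i-j|>1,\tag{E3}\\
[E_i(p),F_j(q)]&=\delta_{ij}H_i(p+q),\tag{EF}\\
[H_k(p),H_l(q)]&=0,\tag{H}\\
H_{i+1}(p)E_i(q)&=E_i(q)H_{i+1}(p)-E_i(q+1)H_{i+1}(p-1),\tag{HE1}\\
H_i(p)E_i(q)&=-E_i(q-1)H_i(p+1),\tag{HE2}\\
E_i(q)H_{i-1}(p)&=H_{i-1}(p)E_i(q)-H_{i-1}(p+1)E_i(q-1),\tag{HE3}\\
[H_k(p),E_i(q)]&=0\quad\text{for }|k-i|>1,\tag{HE4}
\end{align*}
together with the relations obtained from these by reversing all products and exchanging the letters $E$ and $F$.
\end{definition}

If $2\in\Bbbk^\times$, then (E0) follows from (E1). For $\Bbbk=\mathbb{C}$ this is the algebra of \cite[Subsection 1.1]{AM22}, where some of the relations above appear as consequences of the others.

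By construction $\U$ has an anti-involution $\tau$ that exchanges $E_i(p)$ with $F_i(p)$ and fixes $H_k(p)$. We write $\U^+$, $\U^-$ and $\U^0$ for the subalgebras generated by the $E$'s, the $F$'s and the $H$'s, and $\U'$ for the subalgebra generated by $\U^+$ and $\U^-$. Let $\bE_i$ be the span of the $E_i(p)$ and $\bF_i$ the span of the $F_i(p)$. Relations (E2) and (E3) give $\bE_j\bE_i\subset\bE_i\bE_j$ for $j>i$, so
\begin{equation}\label{eq:order}
\U^+=\sum_{a\in\Z_{\ge0}^{n-1}}\bE_1^{a_1}\cdots\bE_{n-1}^{a_{n-1}}.
\end{equation}

\subsection{The convolution algebra and the map $\phi_d$.}

A \emph{weight} is a composition $\mu=(\mu_1,\ldots,\mu_n)\vDash d$, zero parts being allowed. We put $\mu_{n+1}=0$. The basic vectors of $\Z^n$ are $\be_1,\ldots,\be_n$, and $\alpha_i=\be_i-\be_{i+1}$. Let $G=GL_d(\mathbb{C})$, let $\Fl_\mu$ be the variety of flags of type $\mu$ in $\mathbb{C}^d$, and let $\Fl=\bigsqcup_\mu\Fl_\mu$. With $K^G$ denoting the integral equivariant Grothendieck group, set
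\[
R=\Bbbk\otimes K^G(pt),\qquad \bM=\Bbbk\otimes K^G(\Fl)=\bigoplus_\mu\bM_\mu,\qquad \bS=\Snd=\Bbbk\otimes K^G(\Fl\times\Fl).
\]
Thus $\bM_\mu=\Bbbk[x_1^{\pm1},\ldots,x_d^{\pm1}]^{S_\mu}$, and $R$ is the ring of symmetric Laurent polynomials. The algebra $\bS$, with the convolution product, acts on $\bM$ from the left by $s\cdot f=\pi_{1*}(s\otimes\pi_2^*f)$. The next lemma is a standard consequence of the K\"unneth formula (cf. \cite[Section 5.6]{CG97}).

\begin{lemma}\label{lem:kunneth}
The action gives an isomorphism $\bS\simeq\End_R(\bM)\simeq\Mat_{n^d}(R)$.
\end{lemma}

\begin{proof}
We may take $\Bbbk=\Z$. The module $\bM_\mu$ is free over $R$ of rank $d!/\prod\mu_k!$, so $\bM$ is free of rank $n^d$. Let $\mathcal B$ be the complete flag variety. The projective bundle theorem shows that $K^G(\Fl)\otimes_RK^G(\mathcal B)\to K^G(\Fl\times\mathcal B)$ is bijective. Since $p_*p^*=\mathrm{id}$ for $p:\mathcal B\to\Fl_\mu$, the analogous map for $\Fl_\mu$ is a retract of this one. Hence $\bS=\bM\otimes_R\bM$, with $a\otimes b$ acting by $f\mapsto a\,\chi(bf)$, where $\chi$ is the push-forward to a point. The class of the diagonal acts as the identity, so every $R$-linear functional on $\bM$ has the form $\chi(b\,\cdot)$. The map $b\mapsto\chi(b\,\cdot)$ is therefore a surjection between free modules of equal finite rank, and so it is bijective.
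\end{proof}

The classes supported on the diagonal form a commutative subalgebra $\bD=\bigoplus_\mu\bD_\mu\subset\bS$, where $\bD_\mu\simeq\bM_\mu$ acts by multiplication. Let $1_\mu$ be the unit of $\bD_\mu$. We set $1_\mu=0$ if $\mu$ has a negative part. Define $c_k(t)=\sum_m c_{k,m}t^m$ and $\bar c_k(t)$, with coefficients in $\bD$, by
\[
c_k(t)1_\mu=\prod_y(1-yt),\qquad \bar c_k(t)1_\mu=\prod_y\bigl(1-(yt)^{-1}\bigr),\qquad c_{n+1}=\bar c_{n+1}=1,
\]
where $y$ runs over the $\mu_k$ variables of the $k$th step of the flag. Then $\bD_\mu$ is the polynomial ring in the $c_{k,m}$, $1\le m\le\mu_k$, with the $c_{k,\mu_k}$ inverted. In $\bD_\mu$ one has $\bar c_k=c_{k,\mu_k}^{-1}t^{-\mu_k}c_k$.

Let $\psi_k^+$ and $\psi_k^-$ be the inverses of $c_k\bar c_{k+1}$ in $\bD((t))$ and in $\bD((t^{-1}))$, and put
\[
h_k(t)=\sum_{r\in\Z}h_k(r)t^r=\psi_k^+(t)-\psi_k^-(t).
\]
On the weight $\mu$ the series $\psi_k^+$ starts in degree $\mu_{k+1}$ and $\psi_k^-$ starts in degree $-\mu_k$. Both initial coefficients are units, and such a coefficient equals $1$ when its degree is $0$. In particular,
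\begin{equation}\label{eq:gap}
\begin{gathered}
h_k(r)1_\mu=0\quad\text{for }-\mu_k<r<\mu_{k+1},\\
h_k(-\mu_k)1_\mu\ \text{ and }\ h_k(\mu_{k+1})1_\mu\ \text{ are units of $\bD_\mu$ if }\mu_k+\mu_{k+1}>0.
\end{gathered}
\end{equation}
Also $h_k(0)=z_{k+1}-z_k$, where $z_k$ is the sum of the $1_\mu$ with $\mu_k=0$.

Consider the pairs of flags $(\mathbf U,\mathbf W)$ that agree except at the $i$th place, where $W_i$ is a hyperplane in $U_i$. Let $\phi_d(E_i(p))$ be the class of the line bundle $(U_i/W_i)^p$ on this subvariety. Let $\phi_d(F_i(p))$ be its image under the exchange of the two flags, and let $\phi_d(H_k(r))=h_k(r)$. These are the classes of \cite[Subsection 3.5]{AM22}, with the Cartan classes collected into a generating series; compare the commutator formulas in \cite{H20}. By \cite[Subsection 4.1]{AM22} they satisfy the relations of $\U$ over $\mathbb{C}$. By Lemma \ref{lem:kunneth} the group $K^G(\Fl\times\Fl)$ is torsion free, so they do so over $\Z$. We obtain a homomorphism $\phi_d:\U\to\bS$ for every $\Bbbk$. In $\bS$ one has
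\begin{equation}\label{eq:weights}
E_i(p)1_\mu=1_{\mu+\alpha_i}E_i(p),\qquad F_i(p)1_\mu=1_{\mu-\alpha_i}F_i(p).
\end{equation}
Here and below we often use the same symbol for an element of $\U$ and for its image in a quotient.

\subsection{The Cartan relations.}\label{sub:rel}

We now lift the Chern classes and the idempotents to $\U^0$. Put $Z_k=1-H_k(0)-\cdots-H_n(0)$ and $Z_{n+1}=1$, and define
\[
\Psi_k^+(t)=Z_{k+1}+\sum_{r>0}H_k(r)t^r,\qquad \Psi_k^-(t)=Z_k-\sum_{r<0}H_k(r)t^r=:\sum_{s\ge0}B_{k,s}t^{-s}.
\]
Then $\Psi_k^+-\Psi_k^-=\sum_rH_k(r)t^r$.

\begin{definition}
Set $\bar C_{n+1}=1$ and proceed for $k=n,\ldots,1$ as follows. Let $a_m$ be the coefficient of $t^m$ in $\bar C_{k+1}(t)\Psi_k^+(t)$. Let $C_k(t)=\sum_{m=0}^dC_{k,m}t^m$ be the part of degree at most $d$ of the power series $(1+\sum_{m>0}a_mt^m)^{-1}$, and let
\[
\bar C_k(t)=C_k(t)\sum_{m=0}^dC_{k,m}B_{k,m}^2\,t^{-m}.
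\]
For $\mu\vDash d$ put $P_\mu=\prod_{k=1}^nC_{k,\mu_k}B_{k,\mu_k}$.
\end{definition}

All these coefficients are integer polynomials in the $H_k(r)$. The \emph{Cartan relations} are
\begin{align*}
C_k(t)\,\bar C_{k+1}(t)\,\Psi_k^{\pm}(t)&=1 &&(1\le k\le n),\tag{R1}\\
C_{k,m}B_{k,s}&=0&&(1\le k\le n,\ 0\le s<m\le d),\tag{R2}\\
\textstyle\sum_{\mu\vDash d}P_\mu&=1,\tag{R3}
\end{align*}
where (R1) is read coefficient by coefficient and for both signs. For $d=1$ we also consider
\begin{equation*}
E_i(0)P_{\be_i}=P_{\be_i}F_i(0)=0\qquad(0<i<n).\tag{R4}
\end{equation*}

\begin{theorem}\label{thm:main}
The map $\phi_d:\U\to\Snd$ is surjective.
\begin{enumerate}
\item If $d\ge2$ or $2\in\Bbbk^\times$, then $\ker\phi_d$ is the two-sided ideal generated by \textup{(R1)--(R3)}.
\item If $d=1$ and $2\notin\Bbbk^\times$, then $\ker\phi_d$ is generated by \textup{(R1)--(R4)}. For $n\ge2$ it is not generated by its intersection with $\U^0$.
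\end{enumerate}
\end{theorem}

\section{The Structure of the Quotient Algebra}\label{sec:quot}

Let $\bA$ be the quotient of $\U$ by (R1)--(R3), and also by (R4) if $d=1$ and $2\notin\Bbbk^\times$. The anti-involution $\tau$ descends to $\bA$.

\subsection{The Cartan part.}

\begin{lemma}\label{lem:cartan}
One has $\phi_d(C_k)=c_k$ and $\phi_d(P_\mu)=1_\mu$. The map $\phi_d$ identifies $\bD$ with the quotient of $\U^0$ by \textup{(R1)--(R3)}.
\end{lemma}

\begin{proof}
Since $h_k(0)=z_{k+1}-z_k$, we have $\phi_d(Z_k)=z_k$ and $\phi_d(\Psi_k^\pm)=\psi_k^\pm$. Suppose that $\phi_d(\bar C_{k+1})=\bar c_{k+1}$. Then $\bar C_{k+1}\Psi_k^+$ maps to the power series $1/c_k$, so $\phi_d(C_k)=c_k$. On the weight $\mu$, the image of $C_{k,m}$ vanishes for $m>\mu_k$, the image of $B_{k,s}$ vanishes for $s<\mu_k$, and $B_{k,\mu_k}$ maps to $c_{k,\mu_k}^{-1}$. Hence $\phi_d(\bar C_k)=\bar c_k$, and descending induction proves these formulas for all $k$. It follows that $\phi_d(P_\mu)=1_\mu$ and that (R1)--(R3) hold in $\bD$.

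Let $Q$ be the quotient of $\U^0$ by these relations. By (R2), $P_\mu P_\nu=0$ in $Q$ for $\mu\ne\nu$. By (R3), the $P_\mu$ are then orthogonal idempotents with sum $1$. We work in the ring $QP_\mu$. There $C_{k,\mu_k}$ and $B_{k,\mu_k}$ are units, so (R2) gives $C_{k,m}=0$ for $m>\mu_k$ and $B_{k,s}=0$ for $s<\mu_k$.

Suppose that $\bar C_{k+1}$ is a polynomial in $t^{-1}$ with constant term $1$. The constant term of (R1) for $\Psi_k^-$ reads $C_{k,\mu_k}B_{k,\mu_k}=1$. Therefore $\bar C_k=C_{k,\mu_k}^{-1}t^{-\mu_k}C_k$, which is again such a polynomial. By descending induction this formula holds for all $k$.

Consequently there is a homomorphism $\theta:\bD_\mu\to QP_\mu$ with $\theta(c_k)=C_k$ and $\theta(\bar c_k)=\bar C_k$. Inverses of Laurent series are unique, so (R1) gives $\theta(\psi_k^\pm)=\Psi_k^\pm$. Thus $\theta$ is surjective. Since $\phi_d\theta=\mathrm{id}$, it is an isomorphism.
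\end{proof}

Relation (R4) holds in $\bS$ by \eqref{eq:weights}. So $\phi_d$ factors through $\bA$, and we may regard $\bD$ as a subalgebra of $\bA$. It is fixed pointwise by $\tau$, and $H_k(r)=h_k(r)$ in $\bA$.

\subsection{Weights.}

We do not know yet that \eqref{eq:weights} holds in $\bA$. In this subsection we prove it outside a small set of weights. Call a polynomial \emph{admissible} if its constant term is $1$ and its leading coefficient is a unit. Admissible polynomials are not zero divisors.

\begin{lemma}\label{lem:ann}
Let $g$ and $g'$ be admissible polynomials over a commutative ring $B\ne0$.
\begin{enumerate}
\item Let $g^+$ and $g^-$ be the inverses of $g$ in $B((t))$ and $B((t^{-1}))$. The annihilator of $g^+-g^-$ in $B[t^{\pm1}]$ is generated by $g$.
\item If $g$ divides $g'$ in $B[t^{\pm1}]$, then $\deg g\le\deg g'$, with equality only if $g=g'$.
\end{enumerate}
\end{lemma}

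\begin{proof}
Clearly $g$ annihilates $g^+-g^-$. If $fg^+=fg^-$, then this series is a Laurent polynomial, and its product with $g$ is $f$. For (2), comparing lowest terms shows that $g'/g$ is a polynomial with constant term $1$. Comparing highest terms shows that its degree is $\deg g'-\deg g$.
\end{proof}

\begin{definition}
A weight $\mu$ is \emph{$i$-exceptional} if $\mu_i\le1$ and $\mu_{i+1}=\mu_{i+2}=0$.
\end{definition}

Fix $i$, $\mu$ and $\nu$, and put $X(q)=1_\nu E_i(q)1_\mu\in\bA$. Consider the linear map
\[
\xi:(\bD_\nu\otimes\bD_\mu)[x^{\pm1}]\to\bA,\qquad (a\otimes b)x^q\mapsto aX(q)b.
\]
We mark elements of the first factor $\bD_\nu$ by a prime. Since $\bD$ is commutative, relations (HE1)--(HE4) say that $\xi$ factors through the quotient ring $B$ defined by the coefficients of
\begin{equation}\label{eq:B}
\begin{gathered}
h'_{i+1}=(1-xt)h_{i+1},\qquad h'_i=-(xt)^{-1}h_i,\qquad h_{i-1}=\bigl(1-(xt)^{-1}\bigr)h'_{i-1},\\
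h'_k=h_k\quad\text{for }|k-i|>1.
\end{gathered}
\end{equation}
The third equation is absent if $i=1$.

\begin{lemma}\label{lem:spectral}
If $X(q)\ne0$ for some $q$, then one of the following holds.
\begin{enumerate}
\item[(a)] $\nu=\mu+\alpha_i$, and over $B$ one has $c_{i+1}=(1-xt)c'_{i+1}$, $c'_i=(1-xt)c_i$, and $c'_k=c_k$ for all other $k$.
\item[(b)] $\mu$ is $i$-exceptional and $\nu_k=\mu_k$ for $k\ge i$. If $\mu_i=1$, then $c'_i=c_i=1+xt$ over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $B\ne0$, so $c_k$ and $c_k'$ are admissible over $B$, of degrees $\mu_k$ and $\nu_k$. By Lemma \ref{lem:ann} the annihilator of $h_k$ is generated by $g_k:=c_kc_{k+1}$, and that of $h'_k$ by $g'_k:=c'_kc'_{k+1}$. Equations \eqref{eq:B} give $g'_k=g_k$ for $k\ne i\pm1$. Descending from $c'_{n+1}=c_{n+1}=1$ we get $c'_k=c_k$ for $k\ge i+2$.

The first equation shows that $g_{i+1}$ annihilates $h'_{i+1}$ and that $(1-xt)g'_{i+1}$ annihilates $h_{i+1}$. After cancelling $c_{i+2}$ we obtain
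\[
c'_{i+1}\ \big|\ c_{i+1}\ \big|\ (1-xt)c'_{i+1}.
\]
By Lemma \ref{lem:ann}(2), either $c_{i+1}=(1-xt)c'_{i+1}$ or $c_{i+1}=c'_{i+1}$.

In the first case $g'_i=g_i$ gives $c'_i=(1-xt)c_i$. Suppose $i>1$. By the third equation, $f$ annihilates $h_{i-1}$ if and only if $(1-xt)f$ is divisible by $g'_{i-1}=(1-xt)c'_{i-1}c_i$. Hence $g_{i-1}=c'_{i-1}c_i$, that is, $c'_{i-1}=c_{i-1}$. The equalities $g'_k=g_k$ then give $c'_k=c_k$ for all $k<i$. Comparing degrees yields (a).

In the second case $g'_i=g_i$ gives $c'_i=c_i$. So $\nu_k=\mu_k$ for $k\ge i$, and $h'_i=h_i$, $h'_{i+1}=h_{i+1}$. The first two equations of \eqref{eq:B} become $h_{i+1}=0$ and $(1+xt)h_i=0$. Thus $g_{i+1}=1$ and $c_i$ divides $1+xt$. This is (b).
\end{proof}

\begin{corollary}\label{cor:weights}
The following statements hold in $\bA$.
\begin{enumerate}
\item If $\mu$ is not $i$-exceptional, then $\bE_i1_\mu\subset1_{\mu+\alpha_i}\bA$ and $\bF_i1_\mu\subset1_{\mu-\alpha_i}\bA$.
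\item If $\mu_{i+1}>0$, then $\bD\,\bE_i1_\mu\subset\bE_i\bD_\mu$.
\item If $\mu_{i+1}=1$, then $E_i(q+1)1_\mu=E_i(q)y$ for all $q$, where $y=-c_{i+1,1}1_\mu$ is a unit of $\bD_\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (b) of Lemma \ref{lem:spectral} both weights are $i$-exceptional. So (1) follows from the lemma and its image under $\tau$. If $\mu_{i+1}>0$, only case (a) can occur. There the coefficients of the $c'_k$, and the inverses of their leading coefficients, lie in the subring of $B$ generated by $\bD_\mu$ and $x^{\pm1}$. This gives (2). If $\mu_{i+1}=1$, then $c_{i+1}=1-xt$ over $B$, which gives (3).
\end{proof}

\begin{lemma}\label{lem:invert}
Let $m=\mu_i+\mu_{i+1}$.
\begin{enumerate}
\item If $\mu_{i+1}>0$, then $1_\mu\in\bA\bE_i1_\mu\subset\bA1_{\mu+\alpha_i}\bA$.
\item If $\mu_i>0$ and $m\ge2$, then $1_\mu\in\bA\bF_i1_\mu\subset\bA1_{\mu-\alpha_i}\bA$.
\end{enumerate}
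\end{lemma}

\begin{proof}
In both cases $\mu$ is not $i$-exceptional, so the inclusions follow from Corollary \ref{cor:weights}(1). We omit the index $i$ on the generators.

We first prove (2). Put $q=-\mu_i$ and $u=H(q)1_\mu$, which is a unit of $\bD_\mu$. By (HE2) and \eqref{eq:gap},
\[
H(q)E(0)^l1_\mu=(-1)^lE(-1)^lH(q+l)1_\mu=0\qquad\text{for }0<l<m.
\]
Therefore (EF) gives, for $1\le k\le m$,
\[
F(q)E(0)^k1_\mu=E(0)^kF(q)1_\mu-E(0)^{k-1}u.
\]
The left ideal $\bA\bF_i1_\mu$ is stable under right multiplication by $u$, by the image of (HE2) under $\tau$. By induction, $F(q)^kE(0)^k1_\mu\equiv(-u)^k$ modulo this left ideal for $k\le m$. Take $k=\mu_{i+1}+1\le m$. After $\mu_{i+1}$ applications of $E(0)$ we reach a weight with parts $(m,0)$ in the positions $i$ and $i+1$. It is not $i$-exceptional, because $m\ge2$. Hence $E(0)^k1_\mu=0$. So $u^k$ lies in the left ideal, and so does $1_\mu$.

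For (1) put $p=\mu_{i+1}$. We have $H(p)F(0)^l1_\mu=(-1)^lF(1)^lH(p-l)1_\mu=0$ for $0<l<m$. As before, $E(p)^kF(0)^k1_\mu\equiv H(p)^k1_\mu$ modulo $\bA\bE_i1_\mu$ for $k\le m$. Take $k=\mu_i+1\le m$. No weight $\mu-l\alpha_i$ with $l\ge0$ is $i$-exceptional, so $F(0)^k1_\mu=0$. Since $H(p)1_\mu$ is a unit, (1) follows.
\end{proof}

\subsection{The lowest weight.}

Let $\omega=d\,\be_n$. The variety $\Fl_\omega$ is a point, so $1_\omega\bS1_\omega=\bD_\omega\simeq R$.

\begin{lemma}\label{lem:full}
One has $\bA1_\omega\bA=\bA$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:invert}(1), every $1_\mu$ lies in the ideal generated by $1_{d\be_1}$. It therefore suffices to show that $1_{d\be_i}\in\bA1_{d\be_{i+1}}\bA$ for $0<i<n$. If $d\ge2$, this follows from $d$ applications of Lemma \ref{lem:invert}(2), each with $m=d$.

Let $d=1$ and $\mu=\be_i$, and compute modulo $\bA1_{\be_{i+1}}\bA$. Put $X(p)=1_\mu E_i(p)1_\mu$ and $Y(p)=\tau X(p)$. In case (b) of Lemma \ref{lem:spectral} the two weights now coincide. Hence $E_i(p)1_\mu=X(p)$ and $F_i(p)1_\mu\equiv Y(p)$. With $y=-c_{i,1}1_\mu$ we have $H_i(r)1_\mu=y^r$, and the same lemma gives $X(1)=-yX(0)=-X(0)y$. Applying $\tau$ shows that $y$ also commutes with $Y(0)$. Relation (EF) now yields
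\[
1_\mu\equiv[X(0),Y(0)],\qquad y\equiv[X(1),Y(0)]=-y[X(0),Y(0)]\equiv-y.
\]
If $2\in\Bbbk^\times$, the second congruence gives $1_\mu\equiv0$. Otherwise $X(0)=0$ by (R4), and the first one does.
\end{proof}

\begin{lemma}\label{lem:killed}
In $\bA$ one has $\bF_i1_\omega=0$ for all $i$, and $\bE_i1_\omega=0$ for $i<n-1$.
\end{lemma}

\begin{proof}
For $i\ge n-2$ the weight $\omega$ is not $i$-exceptional, and Corollary \ref{cor:weights}(1) applies. Let $i\le n-3$ and $W\in\bE_i\cup\bF_i$. Lemma \ref{lem:spectral} and its image under $\tau$ give $W1_\omega=1_\omega W1_\omega$.

The element $Y=E_{i+2}(0)\cdots E_{n-1}(0)$ commutes with $W$, and $Y1_\omega\in1_\lambda\bA$ for $\lambda=\be_{i+2}+(d-1)\be_n$. The weight $\lambda$ is not $i$-exceptional and has $\lambda_i=\lambda_{i+1}=0$, so $W1_\lambda=0$. Hence $YW1_\omega=WY1_\omega=0$.

If a weight $\kappa$ has $\kappa_j=0<\kappa_{j+1}$, then $\bF_j1_\kappa=0$ and $H_j(0)1_\kappa=-1_\kappa$, so $F_j(0)E_j(0)1_\kappa=1_\kappa$. This applies to each factor of $Y1_\omega$ and gives $\tau(Y)Y1_\omega=1_\omega$. Therefore
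\[
W1_\omega=\tau(Y)Y1_\omega W1_\omega=\tau(Y)YW1_\omega=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:corner}
One has $\bA1_\omega=\U^+\bD_\omega$ and $1_\omega\bA1_\omega=\bD_\omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:order}, $N:=\U^+\bD_\omega$ is the sum of the subspaces $N_a=\bE_1^{a_1}\cdots\bE_{n-1}^{a_{n-1}}\bD_\omega$. Put $a_0=0$ and $a_n=d$.

Suppose that $a_1\le\cdots\le a_n$. Then each factor $\bE_i$ is applied to a weight whose part in position $i+1$ is positive. By Corollary \ref{cor:weights}(1),(2), we get $\bD N_a\subset N_a\subset1_\mu\bA$, where $\mu_k=a_k-a_{k-1}$.

We claim that $N_a=0$ in all other cases. Let $i$ be the largest index with $a_i>a_{i+1}$, and put $b=a_{i+1}$. The space $N'=\bE_{i+1}^{a_{i+1}}\cdots\bE_{n-1}^{a_{n-1}}\bD_\omega$ lies in $1_\lambda\bA$ for a weight with $\lambda_i=0$ and $\lambda_{i+1}=b$. It is enough to show that $\bE_i^{b+1}N'=0$.
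\begin{itemize}
\item If $b\ge2$, then $\lambda+b\alpha_i$ is not $i$-exceptional and has a zero in position $i+1$. Apply Corollary \ref{cor:weights}(1).
\item If $b=1$, then Corollary \ref{cor:weights}(3) and (E0) give
\[
E_i(p)E_i(q)1_\lambda=E_i(p)E_i(p+1)y^{q-p-1}=0.
\]
\item If $b=0$, then $i<n-1$ and $\bE_i$ commutes with all factors $\bE_j$ occurring in $N'$. Apply Lemma \ref{lem:killed}.
\end{itemize}

Thus $N$ is stable under left multiplication by $\bD$, and $1_\omega N=\bD_\omega$. It is clearly stable under the $E$'s. It is stable under the $F$'s by induction on the length of a monomial, using $\bF_i\bD_\omega=0$ and
\[
F_i(q)E_j(p)v=E_j(p)F_i(q)v-\delta_{ij}H_i(p+q)v.
\]
Hence $N$ is a left ideal containing $1_\omega$, and $N=\bA1_\omega$.
\end{proof}

\section{The kernel of $\phi_d$}\label{sec:ker}

\subsection{Proof of the main theorem.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
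By Lemma \ref{lem:full} we can write $1=\sum_ja_j1_\omega b_j$ in $\bA$. Every element $s$ of $\bA$ or of $\bS$ then satisfies
\[
s=\sum_{j,l}a_j\,(1_\omega b_j\,s\,a_l1_\omega)\,b_l.
\]
By Lemma \ref{lem:corner} the map $\bA\to\bS$ restricts to a bijection $1_\omega\bA1_\omega\to1_\omega\bS1_\omega$. If $s\in\bA$ maps to zero, all the middle factors vanish, so $s=0$. If $s\in\bS$, all the middle factors lie in the image of $\bA$, and so does $s$. Hence $\bA\simeq\bS$. The last assertion of the theorem is proved in the next example.
\end{proof}

\begin{example}
Let $d=1$, $n\ge2$ and $\bar\Bbbk=\Bbbk/2\Bbbk\ne0$. Let $\U$ act on $\bar\Bbbk^2$ by
\[
E_1(p)=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad F_1(p)=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad H_1(p)=\begin{pmatrix}1&0\\0&1\end{pmatrix}
\]
for all $p$, with all other generators acting by zero. The relations of $\U$ hold because $-1=1$. The subalgebra $\U^0$ acts through the composition of $\phi_1$ with the character $\bD\to\bD_{\be_1}=\Bbbk[x_1^{\pm1}]\to\bar\Bbbk$, $x_1\mapsto1$. So $\ker\phi_1\cap\U^0$ acts by zero and $P_{\be_1}$ acts by $1$. The element $E_1(0)P_{\be_1}\in\ker\phi_1$ acts nontrivially. Hence it is not in the ideal generated by $\ker\phi_1\cap\U^0$.
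\end{example}

From now on we identify $\bA$ with $\bS$.

\begin{corollary}\label{cor:sl}
One has $\bS=\U^+\bD_\omega\,\U^-$. If $n\ge2$, then $\phi_d(\U')=\bS$.
\end{corollary}

\begin{proof}
The first claim follows from Lemmas \ref{lem:full} and \ref{lem:corner} and the anti-involution $\tau$. It remains to show that $\bD_\omega\subset\phi_d(\U')$.

By \eqref{eq:weights}, $E_{n-1}(0)^d1_\mu=0$ for $\mu\ne\omega$. The operators $E_{n-1}(0)$ and $F_{n-1}(0)$ are $R$-linear and take structure sheaves to structure sheaves, since they push forward along projective bundles. Hence $F_{n-1}(0)^dE_{n-1}(0)^d=1_\omega$. The elements $-H_{n-1}(-r)1_\omega$, $r\ge0$, are the complete symmetric polynomials in $x_1^{-1},\ldots,x_d^{-1}$, and $H_{n-1}(d)1_\omega=(-1)^dx_1\cdots x_d$. These generate $\bD_\omega$.
\end{proof}

\subsection{The number of relations.}

\begin{theorem}\label{thm:fin}
\hfill
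\begin{enumerate}
\item For $n\ge2$, the kernel of $\phi_d|_{\U'}$ is a finitely generated two-sided ideal of $\U'$.
\item The ideal $\ker\phi_d$ is generated by \textup{(R1)} for $k=n$ and finitely many other elements.
\item The ideal $\ker\phi_d$ is not finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In $\bS$, Lemma \ref{lem:invert}(2) holds for $m=1$ as well, since then $1_\mu=H_i(0)1_\mu=E_i(0)F_i(0)1_\mu$. Call $E_j(p)$, $F_j(p)$, $H_j(p)$ with $j<n$ \emph{small} if $|p|\le N$. Choose $N>d$ so large that the small $E$'s and $F$'s generate $\bS$, and that the spaces $\bE_j$, $\bF_j$ in Lemma \ref{lem:invert} can be replaced by the spans of their small generators.

By Lemma \ref{lem:kunneth} the algebra $\bS$ is finitely presented. So it is defined by finitely many relations among the small $E$'s and $F$'s. Let $\mathbb B$ be the quotient of $\U'$ by these relations. There is a homomorphism $\iota:\bS\to\mathbb B$ such that $\phi_d\iota=\mathrm{id}$ and $\iota\phi_d$ fixes all small elements. We must show that $\iota$ is onto, and we regard $\bS$ as a subalgebra of $\mathbb B$ through $\iota$.

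Fix $i$ and put $D(q)=E_i(q)-\iota\phi_dE_i(q)$, so that $D(0)=0$. The elements $D(q)$ commute with the small $F_j(p)$ for $j\ne i$ and with the small $E_j(p)$ for $|j-i|>1$. They also satisfy (HE1) and (HE2) in place of $E_i(q)$, as long as the $H$'s involved are small. Let $\mathfrak l$ and $\mathfrak r$ be the left and the right annihilator in $\bS$ of the set of all $D(q)$.

Put $z=z_iz_{i+1}$. Then $zH_i(p)=0$ for all $p$, and by \eqref{eq:gap} the $H_i(p)$ with $-d\le p\le0$ generate the ideal $(1-z)\bD$ of $\bD$. Multiplying the relation $H_i(p)D(q)=-D(q-1)H_i(p+1)$ by $z$ on either side gives $(1-z)D(q)z=zD(q)(1-z)=0$. The same relation shows that $(1-z)D(q)(1-z)$ vanishes if and only if $(1-z)D(q-1)(1-z)$ does. Hence $1-z\in\mathfrak l\cap\mathfrak r$.

Next we have three implications:
\begin{enumerate}
\item[(i)] if $j\ne i$, $\lambda_j>0$ and $1_{\lambda-\alpha_j}\in\mathfrak l$, then $1_\lambda\in\mathfrak l$;
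\item[(ii)] if $|j-i|>1$, $\lambda_{j+1}>0$ and $1_{\lambda+\alpha_j}\in\mathfrak l$, then $1_\lambda\in\mathfrak l$;
\item[(iii)] if $j\ne i$, $\lambda_{j+1}>0$ and $1_{\lambda+\alpha_j}\in\mathfrak r$, then $1_\lambda\in\mathfrak r$.
\end{enumerate}
Indeed, in (i) we have $F_j(p)1_\lambda D(q)=1_{\lambda-\alpha_j}D(q)F_j(p)=0$ for small $F_j(p)$, and Lemma \ref{lem:invert}(2) applies. In the same way (ii) follows from Lemma \ref{lem:invert}(1), and (iii) from its image under $\tau$.

By (i), $1_\lambda\in\mathfrak l$ whenever $\lambda_k>0$ for some $k\le i+1$. This covers all weights if $i=n-1$. Let $i<n-1$. By (iii) with $j=i+1$, we have $1_\lambda\in\mathfrak r$ whenever $\lambda_{i+1}+\lambda_{i+2}>0$. So $\mathfrak r$ contains all $h_{i+1}(p)$. By (HE1), $\mathfrak l$ contains $h_{i+1}(p)$ for $-d\le p\le 0$, and hence $1_\lambda$ whenever $\lambda_{i+2}>0$. Now (ii) gives $1_\lambda\in\mathfrak l$ for all remaining weights. Thus $D(q)=0$. The mirror argument applies to the $F_i(q)$, so $\iota$ is onto.

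(2) For $n=1$ this is part of Theorem \ref{thm:main}. For $n\ge2$ impose the relations of (1), and for $1\le p\le d$ identify $H_n(p)$ with an element of $\U'$ having the same image in $\bS$. The quotient contains a copy $\iota(\bS)$ of $\bS$, and in it $C_n=\iota(c_n)$. Relation (R1) for $k=n$ then forces $\Psi_n^\pm=\iota(\psi_n^\pm)$. So all generators lie in $\iota(\bS)$.

(3) Put $g=c_1\cdots c_{n-1}$. By \eqref{eq:weights} and Lemma \ref{lem:spectral}(a), $g'=g$ for $i<n-1$ and $g'=(1-xt)g$ for $i=n-1$. So the coefficients of $t^Ng$ satisfy in $\bS$ the relations imposed on the $H_n(r)$, and these relations are linear in the $H_n(r)$ apart from commutativity. Hence there is a homomorphism $\phi^{(N)}:\U\to\bS$ that agrees with $\phi_d$ on $\U'$ and sends $\sum_r H_n(r)t^r$ to $h_n(t)+t^Ng(t)$.

It agrees with $\phi_d$ on $H_n(r)$ for $r<N$. So it kills any given finite subset of $\ker\phi_d$ once $N$ is large. But for $N>d$ the coefficient of $t^N$ in $C_n\Psi_n^+$ lies in $\ker\phi_d$, and $\phi^{(N)}$ sends it to $1$.
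\end{proof}

\section{The maps $\phi_d$ for large $d$}\label{sec:stable}

\subsection{Matrix coefficients.}

A torus fixed point of $\Fl$ is a decomposition $T=(T_1,\ldots,T_n)$ of the set $\{x_1,\ldots,x_d\}$ into blocks. Write $f(T)$ for the restriction of $f\in\bM$ to $T$. Let $L$ be the ring obtained from $\Bbbk[x_1^{\pm1},\ldots,x_d^{\pm1}]$ by inverting the differences $x_a-x_b$, which are not zero divisors. The push-forward formula of \cite[Subsection 3.3]{AM22} gives
\begin{equation}\label{eq:loc}
\begin{aligned}
(E_i(p)f)(T)&=\sum_{x\in T_i}\frac{x^p\,f(\ldots,T_i\setminus x,\,T_{i+1}\cup x,\ldots)}{\prod_{y\in T_i\setminus x}(1-y/x)},\\
(F_i(p)f)(T)&=\sum_{x\in T_{i+1}}\frac{x^p\,f(\ldots,T_i\cup x,\,T_{i+1}\setminus x,\ldots)}{\prod_{y\in T_{i+1}\setminus x}(1-x/y)}.
\end{aligned}
\end{equation}
So every $u\in\U$ acts by $(uf)(T)=\sum_{T'}u(T,T')f(T')$ with coefficients $u(T,T')\in L$.

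\begin{lemma}\label{lem:coeff}
For $T'$ of type $\mu$, the coefficients $u(T,T')$ depend only on $\phi_d(u)1_\mu$.
\end{lemma}

\begin{proof}
Fix $T^0$ of type $\mu$. On points of type $\mu$, the function
\[
T'\mapsto\prod_k\ \prod_{x\notin T^0_k}\ \prod_{y\in T'_k}(1-y/x)
\]
is an $L$-linear combination of the functions $f(T')$ with $f\in\bM_\mu$. It vanishes for $T'\ne T^0$ and is a unit at $T^0$.
\end{proof}

\subsection{The stable limit.}

Let $I_\infty\subset\U$ be the two-sided ideal generated by
\[
H_i(r)\quad(i<n,\ r\in\Z),\qquad H_n(r)\quad(r<0),\qquad H_n(0)-1.
\]
Let $\lambda=(\lambda^1,\ldots,\lambda^{n-1})$ be a tuple of weakly decreasing finite integer sequences, of lengths $a_1,\ldots,a_{n-1}$. Put
\[
E^\lambda=\prod_{i=1}^{n-1}E_i(\lambda^i_1)\cdots E_i(\lambda^i_{a_i}),\qquad F^\lambda=\tau(E^\lambda),
\]
with $i$ increasing from left to right. The monomials $E^\lambda$ appear in \cite[Subsection 1.2]{AM22}. Their description by Schur functions, used below, underlies the Hall algebra realization in \cite{H25}.

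\begin{theorem}\label{thm:stable}
An element $u\in\U$ lies in $I_\infty$ if and only if $\phi_{|\mu|}(u)1_\mu=0$ for all $\mu$ whose parts are all sufficiently large. The products $F^\rho E^\lambda g$, where $g$ is a monomial in the $H_n(r)$ with $r>0$, form a basis of $\U/I_\infty$.
\end{theorem}

\begin{proof}
By \eqref{eq:gap} and the formula for $h_n(0)$, each generator of $I_\infty$ vanishes on weights with large parts. By \eqref{eq:weights}, so does every element of $I_\infty$.

In $\U/I_\infty$ the $E$'s commute with the $F$'s. The $H_n(r)$ can be moved to the right of the $E$'s by (HE1) and (HE4). They can be moved to the right of the $F$'s by induction on $r$, using
\[
H_n(r)F_{n-1}(p)=F_{n-1}(p)H_n(r)+H_n(r-1)F_{n-1}(p+1).
\]
By (E0) and (E1), the product $E_i(p_1)\cdots E_i(p_a)$ is an alternating function of the integers $p_1+a-1,\ p_2+a-2,\ldots,p_a$. Together with \eqref{eq:order}, this shows that the listed products span $\U/I_\infty$.

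It remains to take $u=\sum F^\rho E^\lambda g_{\rho\lambda}$, where the $g_{\rho\lambda}$ are polynomials in the $H_n(r)$, $r>0$, not all zero, and to show that $\phi_{|\mu|}(u)1_\mu\ne0$ when the parts of $\mu$ are large. Choose a nonzero term with the largest total number $\ell$ of letters $E$ and $F$. Suppose that it has $a_i$ letters $E_i$ and $b_i$ letters $F_i$. Fix $T'$ of type $\mu$ and pairwise disjoint subsets $X_i\subset T'_{i+1}$ and $Y_i\subset T'_i$, of sizes $a_i$ and $b_i$. Let $T$ be obtained from $T'$ by moving each $X_i$ to the block $i$ and each $Y_i$ to the block $i+1$.

The points $T$ and $T'$ differ in the positions of $\ell$ variables, and each letter in \eqref{eq:loc} moves one variable. So only the terms with the same numbers $a_i$ and $b_i$ contribute to $u(T,T')$. In them the letters $E_i$ move the elements of $X_i$ once each, and the letters $F_i$ move those of $Y_i$. Sum over the orders in which this happens, using Weyl's formula for the Schur Laurent polynomials
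\[
s_\beta(y_1,\ldots,y_a)=\sum_{w\in S_a}w\Bigl(y^\beta\prod_{j<l}(1-y_l/y_j)^{-1}\Bigr).
\]
The remaining denominators do not depend on $\rho$, $\lambda$ or the orders. We get
\[
u(T,T')=\gamma\sum_{\rho,\lambda}g_{\rho\lambda}(T'_n)\prod_is_{\rho^i}(Y_i)\,s_{\lambda^i}(X_i),\qquad\gamma\in L^\times.
\]
The sum is over the contributing terms, and $H_n(r)$ is evaluated as the $r$th complete symmetric polynomial in $T'_n$.

Put $Z=T'_n\setminus X_{n-1}$ and $\deg H_n(r)=r$. Let $\delta$ be the largest degree of the $g_{\rho\lambda}$ in this sum. The part of the sum of degree $\delta$ in the variables $Z$ is obtained by replacing each $g_{\rho\lambda}(T'_n)$ with the degree $\delta$ part of $g_{\rho\lambda}$, evaluated at $Z$. If $|Z|\ge\delta$, the first $\delta$ complete symmetric polynomials in $Z$ are algebraically independent. The Schur Laurent polynomials are linearly independent, and the sets $X_i$, $Y_i$, $Z$ are disjoint. Hence $u(T,T')\ne0$, and Lemma \ref{lem:coeff} finishes the proof.
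\end{proof}

\begin{corollary}\label{cor:joint}
One has $0\ne\bigcap_{d\ge1}\ker\phi_d\subset I_\infty$.
\end{corollary}

\begin{proof}
The inclusion follows from Theorem \ref{thm:stable}. Since $h_n(0)=1-z_n$ is idempotent, the element $H_n(0)^2-H_n(0)$ lies in every kernel. It is not zero, because killing the $E$'s and the $F$'s maps $\U$ onto the polynomial ring in the $H_n(r)$.
\end{proof}

\subsection{The Krob--Thibon $0$-quantum group.}

Its positive part $\mathfrak U_0(\mathfrak{gl}_n)^+$ has generators $e_1,\ldots,e_{n-1}$ and relations
\[
e_ie_j=e_je_i\ \ (|i-j|>1),\qquad e_i^2e_{i+1}=e_ie_{i+1}e_i,\qquad e_{i+1}e_ie_{i+1}=e_ie_{i+1}^2.
\]
As shown in \cite[Subsection 1.2]{AM22}, relations (E0), (E2) and (E3) imply that $e_i\mapsto E_i(0)$ defines a homomorphism $i^+:\mathfrak U_0(\mathfrak{gl}_n)^+\to\U$. To prove that it is injective we pass to a crystal-type limit of \eqref{eq:loc}. The combinatorial rule that appears is a form of the generic multiplication of \cite{R01,JS15}.

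\begin{theorem}\label{thm:plactic}
The homomorphism $i^+$ is injective.
\end{theorem}

\begin{proof}
For $i<j$ put $e_{ij}=e_ie_{i+1}\cdots e_{j-1}$. For an array $m=(m_{ij})_{i<j}$ of nonnegative integers put $W_i=\prod_{j>i}e_{ij}^{m_{ij}}$ and $e^m=W_{n-1}\cdots W_1$.

We first recall why the $e^m$ span (cf. \cite[Subsection 1.2]{AM22}). The relations show that $e_k$ commutes with $e_ke_{k+1}$, with $e_{k-1}e_k$ and with $e_{k-1}e_ke_{k+1}$. Hence $e_{ij}$ commutes with $e_{i'j'}$ whenever $i\le i'<j'\le j$. In the product $e_ke^m$, the letter $e_k$ commutes with $W_i$ for $i\ge k+2$. If $W_{k+1}$ is trivial or absent, $e_k$ joins $W_k$. Otherwise write $W_{k+1}=e_{k+1,j}W'$ with $j$ maximal. Then $e_kW_{k+1}=W'e_{kj}$, and $e_{kj}$ joins $W_k$. So the set of the $e^m$ is stable under left multiplication by the generators.

Now substitute $x_a=\varepsilon^{-a}$, which defines a homomorphism $L\to\Bbbk((\varepsilon))$. The factor $(1-x_b/x_a)^{-1}$ becomes a power series in $\varepsilon$, with constant term $1$ if $b<a$ and $0$ if $b>a$. So all matrix coefficients of $E_i(0)$ are power series. Modulo $\varepsilon$, the coefficient at $(T,T')$ is $1$ if $T'$ is obtained from $T$ by moving the variable of largest index in $T_i$ to the next block, and it is $0$ otherwise. Denote this $T'$ by $T\cdot e_i$.

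Take a finite set of arrays $m$. Choose $d$ and $T$ so that all blocks of $T$ are large and the indices in $T_i$ exceed those in $T_{i+1}$ for each $i$. Modulo $\varepsilon$, the row $T$ of the matrix of $i^+(e^m)$ has a single nonzero entry. It equals $1$ and lies in the column $T\cdot e^m$, where the word is read from left to right.

While $W_i$ is being applied, the blocks in positions $i,\ldots,n$ contain only variables from $T_i\cup\cdots\cup T_n$. Among these, the variables from $T_i$ have the largest indices. So every letter of $W_i$ moves a variable from $T_i$. The net effect of $e_{ij}$ is that the block $i$ loses one such variable and the block $j$ gains one. It follows that
\[
|T_i\cap(T\cdot e^m)_j|=m_{ij}\qquad\text{for }i<j.
\]
Different arrays therefore give different columns. By Lemma \ref{lem:coeff} the elements $\phi_d(i^+(e^m))$ are linearly independent, and hence so are the $i^+(e^m)$.
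\end{proof}

\end{document}
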